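\documentclass{amsart}
\usepackage{amssymb,euscript,hyperref}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}
\renewcommand{\subsection}[1]{\medskip\noindent\refstepcounter{subsection}{\bf (\thesubsection) #1.}}
\newcommand{\mybox}[1]{\parbox[t]{0.85\textwidth}{#1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\scrA}{\EuScript A}
\newcommand{\scrB}{\EuScript B}
\newcommand{\scrC}{\EuScript C}
\newcommand{\scrF}{\EuScript F}
\newcommand{\scrH}{\EuScript H}
\newcommand{\scrM}{\EuScript M}
\newcommand{\scrP}{\EuScript P}
\newcommand{\scrQ}{\EuScript Q}
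\newcommand{\scrR}{\EuScript R}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\va}{\mathit{va}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}

\title{Noncommutative pencils without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D37; Secondary 18G70, 14D05.}

\begin{document}

\begin{abstract}
We show that the Fukaya category of the fibration associated to an arbitrary symplectic Lefschetz pencil carries a noncommutative pencil over $\bQ$. This removes the monotonicity assumption from a construction of Seidel. The noncommutative pencil is anticanonical, has weakly Calabi-Yau fibres, and has no base points.
\end{abstract}
\maketitle

\section{Introduction}
Seidel \cite{S6} has attached a pencil of categories to certain Lefschetz pencils on monotone symplectic manifolds. This paper does the same without any assumption on the first Chern class, at the price of using rational coefficients. It also proves that the outcome behaves as mirror symmetry suggests, namely like a fibration by anticanonical divisors.

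\subsection{Floer theory for Lefschetz pencils}
Let $M^{2n}$ be a closed symplectic manifold, with a symplectic Lefschetz pencil whose members are Poincar\'e dual to $[\omega]$. Removing a smooth member $D$ leaves an exact Lefschetz fibration $M\setminus D\to\bC$. Write $\scrA$ for its Fukaya category. Turning Lagrangian submanifolds once around $D$ gives an $\scrA$-bimodule $\scrQ$, which comes with two maps to the diagonal bimodule. One is a continuation map, and the other counts strips that cross $D$ once. A noncommutative pencil makes the cones of all linear combinations of these maps into $A_\infty$-categories, in a coherent way. Those categories are its fibres.

This structure was conjectured to exist for anticanonical pencils in \cite[Conjecture 1.6]{S2}. It was built, over $\bZ$, in \cite[Constructions 1.3 and 1.4]{S6}, assuming that $c_1(M)=N[D]$ for an integer $N\geq 1$. The assumption is what controls sphere bubbles there, and the question of removing it is raised in \cite[Remark 1.6]{S6}. Our first result answers that question over $\bQ$.

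\begin{construction}\label{th:1}
For every symplectic Lefschetz pencil as above, the Fukaya category of the associated fibration, with coefficients in $\bQ$, carries a $\bZ/2$-graded noncommutative pencil. If $c_1(M)=N[D]$ for some $N\in\bZ$, of any sign, this is a graded noncommutative pencil with degrees $(2N-2,0)$.
\end{construction}

\begin{thm}\label{th:2}
The dual bundle $\scrQ$ of the noncommutative pencil is invertible, and quasi-isomorphic to $\scrA^\vee[-n]$. Every fibre is weakly Calabi-Yau, of dimension $n-1$ mod $2$. In the graded case, the fibres at $\infty$ and $0$ are $\bZ$-graded, and weakly Calabi-Yau of dimensions $n-1$ and $n+1-2N$ respectively.
\end{thm}

\begin{thm}\label{th:3}
The auxiliary data can be chosen so that the noncommutative pencil has no base points: for the fibres $\scrF,\scrF'$ at any two distinct points, the bimodule $\scrF\otimes_{\scrA}\scrF'$ is acyclic.
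\end{thm}

The description of $\scrQ$ is familiar from the theory of exact Lefschetz fibrations, see \cite{S2}. The Calabi-Yau property of the fibre at $0$ was suggested, for $N \geq 1$, in the introduction to \cite{S6}. That property and Theorem \ref{th:3} appear to be new in the monotone case as well. Theorem \ref{th:3} says that each of the two maps $\scrQ\to\scrA$ becomes invertible on the cone of the other. In particular, it excludes the degenerate pencils that one could make out of a single nonzero noncommutative divisor.

\begin{example}
A pencil of hyperplane sections on a smooth hypersurface of degree $e$ in $\bC P^{n+1}$ has $N=n+2-e$. The construction from \cite{S6} covers $e\leq n+1$, and ours covers all $e$. For the quintic threefold, the fibres at $\infty$ and $0$ have dimensions $2$ and $4$. More generally, by \cite{Do2}, Construction \ref{th:1} applies to every closed integral symplectic manifold, after multiplying $\omega$ by a large integer.
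\end{example}

\begin{remark}
Our counts are divided by factorials, and we do not obtain Construction \ref{th:1} over $\bZ$. As in \cite{S6}, independence of the auxiliary choices is not proved. For $N\geq1$ we count solutions of a perturbed version of Seidel's moduli problem, but we do not construct an equivalence between the two outcomes. The identification of the fibre at $\infty$ in \cite[Proposition 8.2]{S6} is neither used nor reproved.
\end{remark}

\subsection{Techniques and related work}
We use the popsicles of Abouzaid and Seidel \cite{AS}, with the two flavours of sprinkles from \cite{S6}. Breaking along $D$ is excluded by Seidel's intersection number argument, in a form with non-integral slopes similar to that of Pomerleano and Seidel \cite{PS}. The difficulty is that spheres bubble off where sprinkles collide, and that they may be multiply covered or lie in $D$. We deal with this in three steps. First, we label the sprinkles, displace them generically, and average over labels. The cancellations by symmetry in \cite{S6} then turn into the Leibniz rule. Second, we construct a hypersurface $Y$ which crosses $D$, avoids all our Lagrangian submanifolds, and stabilizes all spheres. Third, we perturb the equation on a bubble in a way that depends on where it meets $Y$, but not on where it meets $D$. That makes the dimension count work at points of $D\cap Y$.

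Stabilizing hypersurfaces are due to Cieliebak and Mohnke \cite{CM}; see \cite{IP} for a relative version and \cite{CW} for a Lagrangian one. Inhomogeneous terms on bubbles go back to \cite{RT}. The trace behind Theorem \ref{th:2} extends the one in \cite[Section 12j]{Sbook}; compare \cite{BJK,GS}. The low energy argument for Theorem \ref{th:3} is in the spirit of \cite{GP}. The closest recent work concerns deformations of symplectic cohomology and of wrapped Fukaya categories \cite{PS,BES,Ra}, and assumes that $M$ is monotone.

\subsection{Content of the paper}
Sections \ref{sec:algebra} and \ref{sec:geometry} set up the algebra and geometry, including the hypersurface $Y$. Section \ref{sec:popsicle} introduces the moduli spaces, and Section \ref{sec:compact} proves compactness and transversality for them. The noncommutative pencil is defined in Section \ref{sec:pencil}. Sections \ref{sec:duality} and \ref{sec:base} complete the proofs of Theorems \ref{th:2} and \ref{th:3}.

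\section{Basic notions: algebra}\label{sec:algebra}

\subsection{Noncommutative pencils}
We work over $\bQ$, with cohomologically unital $A_\infty$-categories graded by $\bZ$ or $\bZ/2$. The following definition is from \cite[Section 2c]{S6}.
\begin{equation}
\mybox{A noncommutative pencil is an $A_\infty$-category $\scrP$ over $\bQ[v_\ch,v_\va]$, with an additional weight grading preserved by the operations. Both variables have weight $-1$, and the morphism spaces are free on generators of weights $0$ and $-1$.}
\end{equation}
Thus $\scrP=(\scrA\oplus\scrQ[1])[v_\ch,v_\va]$, where the ambient space $\scrA$ is an $A_\infty$-category and the dual bundle $\scrQ$ is an $\scrA$-bimodule. In the graded case, the degrees of the pencil are $(|v_\ch|,|v_\va|)$. Specializing the variables to a nonzero $\lambda\in\bQ^2$ gives the fibre $\scrF_\lambda\supset\scrA$. The fibres at $0$ and $\infty$ are those for $\lambda=(1,0)$ and $(0,1)$.

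A category $\scrF$ with finite-dimensional morphism spaces is weakly Calabi-Yau of dimension $d$ if $\scrF\simeq\scrF^\vee[-d]$ as bimodules. A cocycle $\mathit{tr}$ in the dual of the Hochschild chain complex gives such a quasi-isomorphism, provided that the pairing $\mathit{tr}(\mu^2(\cdot,\cdot))$ is nondegenerate on cohomology. The same criterion applies to Hochschild chains with coefficients in a bimodule \cite[Section 2c]{S2}.

\begin{remark}
Strict units, as required in \cite{S6}, can be restored afterwards. Take objects $(L,i)$, $i\in\bZ$, with morphisms $\scrP(L_0,L_1)$ when $i_0>i_1$, and adjoin identities. Localise at weight zero cocycles representing the units of $\scrP$, and apply the transfer argument from \cite[Section 5j]{S6}. That argument only uses the fact that those cocycles have weight zero and act by quasi-isomorphisms. The outcome is a strictly unital noncommutative pencil quasi-equivalent to $\scrP$.
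\end{remark}

\subsection{Odd derivations}
Suppose that we have morphism spaces $R=\bigoplus_{w\in\bZ}R_w$, and operations
\[
\mu^{d,p,\gamma}:R[1]^{\otimes d}\longrightarrow R[1],\qquad
p:\{1,\dots,m\}\to\{1,\dots,d\},\quad\gamma:\{1,\dots,m\}\to\{\ch,\va\},
\]
for $d\geq1$ and $m\geq0$. These should have parity $m+1$, and raise $w$ by $m$. The maps $p$ and $\gamma$ are arbitrary, and no symmetry is assumed. Take anticommuting variables $\tau_1,\dots,\tau_m$, and let $\tau_I$ be their ordered product over a subset $I$. Suppose that for each $(d,p,\gamma)$, with the Koszul sign rule,
\begin{equation}\label{eq:master}
\sum(\tau_{I_1}\mu^{d_1,p_1,\gamma_1})\circ_i(\tau_{I_2}\mu^{d_2,p_2,\gamma_2})=0.
\end{equation}
The sum is over $d_1+d_2=d+1$, $1\leq i\leq d_1$, and decompositions $\{1,\dots,m\}=I_1\sqcup I_2$ such that $p(I_2)\subset\{i,\dots,i+d_2-1\}$. The pair $(p_2,\gamma_2)$ is obtained by restriction to $I_2$. The pair $(p_1,\gamma_1)$ is obtained by restriction to $I_1$, collapsing the interval $\{i,\dots,i+d_2-1\}$ to a point. Subsets are always renumbered in increasing order.

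Let $E$ be a graded commutative algebra with odd derivations $\partial_\ch,\partial_\va$, which anticommute and have square zero. Write $\partial^{(j)}$ for the action on the $j$-th factor of $E^{\otimes d}$.

\begin{lemma}\label{th:leibniz}
The following operations define an $A_\infty$-structure on $E\otimes R$:
\begin{equation}\label{eq:mu}
\mu^d=\sum_{m,p,\gamma}\frac1{m!}\Big(\mathrm{mult}\circ\partial_{\gamma(1)}^{(p(1))}\cdots\partial_{\gamma(m)}^{(p(m))}\Big)\otimes\mu^{d,p,\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Only terms with $m\leq2d$ are nonzero. In $\mu^{d_1}\circ_i\mu^{d_2}$, a derivation belonging to the outer operation may act on the product formed by the inner one. By the Leibniz rule, it then becomes a sum over the positions $i,\dots,i+d_2-1$. The coefficient $1/(m_1!\,m_2!)$ is $1/m!$ times the number of decompositions $I_1\sqcup I_2$ of the given sizes. Hence the $A_\infty$-relation is the sum of the equations \eqref{eq:master}, each divided by $m!$, with $\partial^{(p(f))}_{\gamma(f)}$ substituted for $\tau_f$. The substitution is legitimate because those operators anticommute.
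\end{proof}

\section{Basic notions: geometry}\label{sec:geometry}

\subsection{The neighbourhood of the hypersurface}
As in \cite{S6}, only part of the Lefschetz pencil is needed. Let $D\subset M$ be a symplectic hypersurface Poincar\'e dual to $[\omega]$, with normal bundle $P$. Let $Z$ be a section of $P$ which transversally cuts out a symplectic hypersurface $B\subset D$, with its symplectic orientation. We use the following normal form from \cite[Sections 7a and 7c]{S6}, whose derivation does not involve $c_1(M)$.
\begin{equation}\label{eq:normal}
\mybox{A neighbourhood of $D$ is identified with a disc bundle in $P$, with fibre coordinate $y$. Over the complement $F\subset D$ of an open neighbourhood of $B$, the section $Z$ has norm one and is covariantly constant. In the resulting trivialization, $\omega=\omega_{\bC}+\omega_D$ on $T_\delta=\{|y|<\delta\}\times F$. There is a primitive $\theta$ of $\omega$ on $M\setminus D$, equal to $\theta_{\bC}+\theta_D-\frac1{2\pi}d\arg(y)$ on $T_\delta$, such that $\int u^*\omega=u\cdot D+\int_{\partial u}\theta$ for any surface $u$ with boundary outside $D$.}
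\end{equation}
Choose a compatible almost complex structure on $D$ which preserves $TB$, and for which the derivative of $Z$ along $B$ is complex linear. Using the connection, lift it to $P$. The lift is tame near $D$, and is a product on $T_\delta$. Extend it to a tame almost complex structure $J_0$ on $M$.

Write $D_c=\{y=cZ\}$. For a small constant $c_0<0$, to be fixed below, set
\[
D_*=D_{c_0},\qquad U=\{|y-c_0Z|<|c_0|/2\},\qquad W=\textstyle\bigcup_{c_0\leq c\leq0}D_c.
\]
Note that $U$ is disjoint from $T_\delta$ for small $\delta$. We also fix a function $\chi:D\to[0,1]$ which equals $1$ on $F$ and is supported in $\{|Z|>3/4\}$.

\subsection{An auxiliary hypersurface}

\begin{prop}\label{th:y}
For suitable $c_0$ and $k$, there is a closed hypersurface $Y\subset U$, homologous to $kD_*$ in $U$ and transverse to $D$ and $B$, together with a tame almost complex structure $J_*$ which agrees with $J_0$ outside $U$, such that the following holds. The submanifolds $D,B,Y$ are almost complex; and for every nonconstant $J_*$-holomorphic sphere, the preimage of $Y$ is a finite set with at least three points.
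\end{prop}

\begin{proof}
Give $P$ a second connection, with curvature $-2\pi i\omega_D$. The symbols $\nabla,\partial,\bar\partial$ will refer to that connection and to $J_0$. Apply the relative Donaldson-Auroux theorem \cite[Section 1]{Mo} (extending \cite{Do1}) to $D$, and then, with a smaller perturbation, to $B$. This gives $C,\eta>0$ and, for all large $k$, a section $s$ of $P^k$ over $D$ such that
\[
|s|\leq C,\qquad|\nabla s|\leq C\sqrt k,\qquad|\bar\partial s|\leq C,
\]
and with the following transversality properties. Wherever $|s|\leq\eta$, we have $|\partial s|\geq\eta\sqrt k$. At points of $B$ where $|s|\leq\eta$, the same bound holds for the restriction of $\partial s$ to $TB$. Set
\[
\Phi=(y-c_0Z)^k-\epsilon s,\qquad Y=\Phi^{-1}(0),
\]
where $\epsilon>0$ is sufficiently small depending on $c_0$ and $k$. From now on, $C$ stands for constants independent of $c_0,k,\epsilon$. We claim that at each point of $Y$ there is a unit vector $e$ with $\partial\Phi(e)\neq0$ and
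\begin{equation}\label{eq:estimate}
|\bar\partial\Phi|\leq C(|c_0|+k^{-1/2})\,|\partial\Phi(e)|,
\end{equation}
which is tangent to $D$ if the point lies in $D$, and to $B$ if it lies in $B$.

At a point outside $D$, put $a=k|y-c_0Z|^{k-1}$. Since $\bar\partial y=O(|y|)$, we have $|\bar\partial\Phi|\leq C(|c_0|a+\epsilon)$. The derivative of $\Phi$ in fibre direction has norm $a$. If $|s|\geq\eta$, then $a\geq k\epsilon\eta$. If $|s|\leq\eta$, the restriction of $\partial\Phi$ to the kernel of $\partial(y-c_0Z)$ has norm at least $\epsilon\sqrt k/C$. In either case $|\partial\Phi|\geq(a+\epsilon\sqrt k)/C$, which gives \eqref{eq:estimate}.

Points of $Y\cap D$ approach $B$ as $\epsilon\to0$. At such a point, put $a=k|c_0|^k|Z|^{k-1}$. Since $\bar\partial y=0$ there and $\bar\partial Z=O(|Z|)$, we have $|\bar\partial\Phi|\leq C(|Z|a+\epsilon)$. The restriction of $\partial\Phi$ to $TD$ has norm at least $a/C-C\epsilon\sqrt k$. If $|s|\geq\eta/2$, then $a=k\epsilon|s|/|Z|$ is much larger than $\epsilon\sqrt k$. If $|s|\leq\eta/2$, the restriction of $\partial\Phi$ to the kernel of $\partial Z$ in $TD$, which is close to $TB$, has norm at least $\epsilon\eta\sqrt k/2$. In either case $|\partial\Phi|_{TD}|\geq(a+\epsilon\sqrt k)/C$. On $Y\cap B$ we have $a=0$ and $s=0$, so we can take $e\in TB$. This proves the claim.

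It follows that $Y$ is smooth and transverse to $D$ and $B$, and it is clearly homologous to $kD_*$. Patch the vectors $e$ into a complex linear right inverse $v$ of $\partial\Phi$ near $Y$, with values tangent to $D$ along $D$, and to $B$ along $B$. Cut $v$ off away from $Y$, and set $g=1+v\circ\bar\partial\Phi$. By \eqref{eq:estimate}, $g$ is close to the identity. It preserves $TD$ and $TB$. Along $Y$ it satisfies $\partial\Phi\circ g=\nabla\Phi$, hence takes $TY$ to the complex subspace $\ker\partial\Phi$. Therefore $g^{-1}J_0g$ preserves all three submanifolds.

Fix in advance a $C^0$-neighbourhood of $J_0$ consisting of tame structures, and a constant $C_*$ such that $c_1(A)\leq C_*\omega(A)$ for holomorphic spheres with respect to any of them. Take $|c_0|$ so small, and $k>C_*+n$ so large, that $g^{-1}J_0g$ lies in that neighbourhood. Let $J_*$ be a generic small perturbation of it, supported in $U$ and preserving $D,B,Y$. A nonconstant sphere has $A\cdot Y=k\omega(A)>0$, and so passes through $U$. By \cite[Section 6]{CM}, simple spheres are therefore regular inside the smallest of $M,D,B,Y,Y\cap D,Y\cap B$ that contains them, and remain so under contact conditions with $Y$. Those which lie in $Y$, or meet it in at most two points, form spaces of complex dimension at most $n-1+(C_*-k)\omega(A)<0$. Hence they do not exist, and the statement for multiple covers follows.
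\end{proof}

\subsection{Lagrangian submanifolds and Floer data}
The objects of our categories are as follows.
\begin{equation}\label{eq:lagrangian}
\mybox{$L\subset M\setminus\bar U$ is a compact oriented {\em Spin} Lagrangian submanifold, whose boundary $\partial L=L\cap D$ lies in the interior of $F$. Near $D$, it equals $\bR^+\times\partial L$. The form $\theta$ is exact on $L\setminus\partial L$, and loops in $L\setminus\partial L$ have intersection number zero with $W$. If $c_1(M)=N[D]$, we fix an isomorphism $K_M^{-1}\cong\mathcal O(D)^N$, and $L\setminus\partial L$ is graded with respect to the resulting trivialization over $M\setminus D$.}
\end{equation}
This includes the Lagrangian submanifolds of \cite[Section 7c]{S6}, such as Lefschetz thimbles, after their ends have been turned to angle zero. For $A\in H_2(M,L)$ and small $c<0$, we have
\begin{equation}\label{eq:area}
\omega(A)=A\cdot D_c=A\cdot D_*=(A\cdot Y)/k.
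\end{equation}

An almost complex structure is called admissible if it is tame, preserves $TD$, and agrees with $J_*$ on $U$ and on some $T_\delta$. These form a convex set in Cayley coordinates centred at a compatible structure preserving $TD$. Let $\scrH$ be the space of functions whose Hamiltonian vector field vanishes along $Y$ and is tangent to $D$ along $D$. A function is called split of slope $\alpha$ if on some $T_\delta$ it equals $-\pi\alpha|y|^2+H_F$, where the vector field of $H_F\in C^\infty(F)$ has compact support in the interior of $F$. Our convention is that $-\pi|y|^2$ generates clockwise rotation with period one.
\begin{equation}\label{eq:floer}
\mybox{A Floer datum for $(L_0,L_1)$, of weight $w\in\bZ$, consists of admissible $J_t$ and of $H_t\in\scrH$, for $t\in[0,1]$. The $H_t$ vanish on $U$, and are split with a fixed slope $\alpha\in(w,w+1)$, $\alpha\neq w+\frac12$. All time-one chords from $L_0$ to $L_1$ are nondegenerate. For those in $D$, this means that they are nondegenerate as chords of $H_F$.}
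\end{equation}
Choose such a datum for each $(L_0,L_1,w)$. Let $R_w(L_0,L_1)=\CF^*(L_0,L_1;w)$ be generated by the orientation lines of the chords that lie outside $D$. All chords avoid $U$.

\section{Popsicle structures}\label{sec:popsicle}

\subsection{Popsicles}
A popsicle is a disc $S$ with boundary punctures $\zeta_0$ (the output) and $\zeta_1,\dots,\zeta_d$ (the inputs), together with sprinkles $\sigma_1,\dots,\sigma_m$, where $\sigma_f$ lies on the hyperbolic geodesic from $\zeta_0$ to $\zeta_{p(f)}$. For $d+m\geq2$, these have a moduli space $\scrR^{d+1,p}$ of dimension $d+m-2$. Its compactification by broken popsicles is a manifold with corners, and carries consistent strip-like ends \cite[Section 4]{S6}. The codimension one faces correspond to those terms in \eqref{eq:master} where both factors are stable. We allow arbitrary maps $p$, which only amounts to renumbering the sprinkles.

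A type consists of $(d,p,\gamma)$, objects $L_0,\dots,L_d$, and weights $w_0,\dots,w_d\in\bZ$ with
\begin{equation}\label{eq:weights}
w_0=w_1+\cdots+w_d+m.
\end{equation}
We call $\gamma(f)$ the flavour of $\sigma_f$ (chocolate or vanilla), and write $m_\ch$ for the number of chocolate sprinkles. The components of a broken popsicle inherit types.

\subsection{Perturbation data}
For each stable type, we choose the following data on the universal family over the compactified moduli space. No invariance under permutations of the sprinkles is imposed.
\begin{equation}\label{eq:data1}
\mybox{For each chocolate sprinkle, a section $z_f$, lying in the interior of the component that carries $\sigma_f$. It need not lie on any of the geodesics.}
\end{equation}
\begin{equation}\label{eq:data2}
\mybox{A family $J$ of admissible almost complex structures, equal to $J_*$ near the $z_f$; and a fibrewise one-form $K^0$ with values in $\scrH$. Far enough out on the ends and necks, $(K^0,J)=(H_t\,dt,J_t)$ is the relevant Floer datum. The pullback of $K^0$ to $\partial S$ vanishes. Near $\partial S$, the values of $K^0$ are split, so that $K^0=-\pi|y|^2\beta+K_F$ on $T_\delta$ for some $\beta\in\Omega^1(S)$.}
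\end{equation}
There is no condition on the sign of $d\beta$. The last piece of data takes care of spheres. Let $\scrC_j$ be the universal curve over the Deligne-Mumford space of genus zero curves with $j+1$ marked points. It is a compact complex manifold.
\begin{equation}\label{eq:data3}
\mybox{For each $j\geq2$, a one-form $\kappa_j(r,z,h)$ on $\scrC_j$ with values in $\scrH$. This depends smoothly on a popsicle $r$, a point $z\in S_r$, and a number $h\geq0$. It vanishes if $h\geq1$, or if $z$ lies near the boundary or far out on an end or neck. If $m_\ch=0$, all $\kappa_j$ are zero.}
\end{equation}
The data must be consistent: on each component of a broken popsicle, they agree with those chosen for the type of that component. Such choices exist by induction on $d+m$. Indeed, the data prescribed on different faces agree at the corners; and all conditions are convex, if one first chooses $z_f$, writing it as the exponential of a tangent vector at $\sigma_f$.

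Now take distinct interior points $\xi_1,\dots,\xi_\ell\in S_r$, called auxiliary points. For a subset $I=\{i_1<\dots<i_j\}$ with $j\geq2$, mark the double of $S_r$ at the mirror image of $\xi_{i_1}$, and at $\xi_{i_1},\dots,\xi_{i_j}$. This identifies the double with a fibre of $\scrC_j$, and so gives a holomorphic map $\pi_I:S_r\to\scrC_j$. Using hyperbolic distance, set
\begin{equation}\label{eq:k}
h_I(z)=\sum_{i\in I}\mathrm{dist}(z,\xi_i)^2,\qquad
K=K^0+\sum_I\pi_I^*\,\kappa_{|I|}(r,z,h_I(z)).
\end{equation}
When the popsicle breaks, a term for which the $\xi_i$, $i \in I$, go to different components vanishes. Hence \eqref{eq:k} is again consistent, if the auxiliary points on each component are renumbered in increasing order.

\subsection{Moduli spaces of maps}
Fix a type, and chords $x_0,\dots,x_d$ outside $D$. Let $\scrM$ be the space of triples $(r,\xi,u)$ such that:
\begin{equation}\label{eq:moduli}
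\mybox{$u:S_r\to M$ solves $(du-X_K)^{0,1}=0$, with boundary values in the $L_i$ and limits $x_i$. The set $u^{-1}(D)$ consists of the $z_f(r)$, and $u^{-1}(Y)$ consists of the $\xi_i$. All these points are distinct, and all the intersections are transverse.}
\end{equation}
For the unstable type $d=1$, $m=0$, we use non-stationary solutions of Floer's equation modulo translation, subject to the same conditions.

The number $\ell=k(u\cdot D_*)$ is determined by the type and the chords. This is because $u\cdot D_*-u\cdot D$ is, up to sign, the intersection number of the boundary of $u$ with $W$, which depends only on the chords by \eqref{eq:lagrangian}. With the action $A(x)$ defined using $\theta$, the topological energy is
\begin{equation}\label{eq:energy}
A(x_0)-A(x_1)-\cdots-A(x_d)+m_\ch.
\end{equation}
The geometric energy differs from this by the integral of the curvature of $K$. That integral is uniformly bounded, since the maps $\pi_I$ have bounded area. The expected dimension of $\scrM$ is $V=d-2+m+\mathrm{ind}(D_u)-2m_\ch$. In the graded case, this is
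\begin{equation}\label{eq:dimension}
V=d-2+m+(2N-2)m_\ch+|x_0|-|x_1|-\cdots-|x_d|.
\end{equation}

\begin{prop}\label{th:main}
For generic consistent data, the spaces $\scrM$ are regular, and their zero-dimensional parts are finite. The one-dimensional parts can be compactified by adding pairs of isolated solutions, indexed by the terms in \eqref{eq:master}. A pair with $\ell_1$ and $\ell_2$ auxiliary points occurs once for each of the $\ell!/(\ell_1!\,\ell_2!)$ ways of interleaving their labels.
\end{prop}

\section{Compactness and transversality}\label{sec:compact}
This section proves Proposition \ref{th:main}. Take a sequence in $\scrM$. The graphs $(z,(\pi_I(z))_I,u(z))$ are pseudo-holomorphic curves in $S\times\prod_I\scrC_{|I|}\times M$, so Gromov compactness applies. (For that purpose, extend each $L_i$ slightly across its boundary; the limits still have boundary values in $L_i$.) A subsequence converges to a configuration of principal components $u_v$ with bubble trees attached. The principal components are the pieces of a broken popsicle, together with Floer strips. We include the constant bubbles needed to keep the auxiliary points apart, but do not add any in order to separate the $z_f$. The special points of a bubble are its nodes and auxiliary points.

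On a bubble, the almost complex structure is constant, and the inhomogeneous term is pulled back by the limits of the $\pi_I$. It therefore vanishes on trees which are attached at the boundary or contain no auxiliary points, and also on spheres with fewer than three special points.

\subsection{Intersection numbers}
No genericity is used in this subsection. Throughout, $c<0$ is small depending on the limit configuration. Then $D_c$ avoids all the Lagrangian submanifolds and chords involved, and the intersection numbers of the components with $D_c$ add up to $m_\ch$.

\begin{lemma}\label{th:positive}
A component contained in $Y$ is a constant sphere. Every bubble, and every principal component contained in $D$, has nonnegative intersection number with $D_c$.
\end{lemma}

\begin{proof}
Along $Y$, we have $J=J_*$ and $X_K=0$, and the Lagrangian submanifolds avoid $Y$. So the first statement follows from Proposition \ref{th:y}. Any other component meets $Y$ positively, as one sees by passing to its graph. For bubbles, now apply \eqref{eq:area}. A principal component in $D$ has its boundary and limits in $F$, which avoids $U$ and all $D_{c'}$, $c' \neq 0$. Hence it also satisfies $u_v\cdot D_c=u_v\cdot D_*=(u_v\cdot Y)/k$.
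\end{proof}

The next two lemmas adapt \cite[Sections 7b and 7i]{S6} to our setting.

\begin{lemma}\label{th:local}
Let $u_v$ be a principal component not contained in $D$. Then $u_v^{-1}(D)$ is finite, and each of its points $z$ contributes a positive number $\iota_z$ to $u_v\cdot D_c$. Setting $\iota_z=0$ elsewhere, we have for every $z$
\begin{equation}\label{eq:local}
\iota_z+(\text{bubbles attached at }z)\cdot D_c=\#\{f:z_f=z\}.
\end{equation}
An end of weight $w$ whose limit lies in $D$ contributes at least $w+1$ to $u_v\cdot D_c$ if it is an input, and at least $-w$ if it is the output.
\end{lemma}

\begin{proof}
At interior points we have positivity of intersections for the graph. Near a boundary point mapped to $D$, and on an end with limit in $D$, the $y$-component of $u_v$ satisfies
\[
\bar\partial y+2\pi i\,y\,\beta^{0,1}=0,
\]
with boundary values in $\bR^+$. At a boundary point, $y$ is therefore a nowhere vanishing solution times a holomorphic function with nonnegative boundary values. So it vanishes to an even order $2\iota_z>0$, and covers small negative numbers $\iota_z$ times.

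On an end, $\beta=\alpha\,dt$. The leading Fourier mode of $y$ is a positive multiple of $e^{2\pi(j+\alpha)s+2\pi ijt}$, and $j$ is an integer because both boundary values are nonnegative. At the output, decay as $s\to-\infty$ forces $j\geq-w$, and the contribution is $j$. At an input, decay as $s\to+\infty$ forces $j\leq-w-1$, and the contribution is $-j$.

Finally, take a small disc or half-disc around $z$. The intersection number with $D_c$ inside it is preserved in the limit. For the maps in our sequence, it is the number of $z_f$ inside. This gives \eqref{eq:local}.
\end{proof}

\begin{lemma}\label{th:chords}
All chords in the limit lie outside $D$. In particular, no principal component is contained in $D$.
\end{lemma}

\begin{proof}
Let $n_v$ be the intersection number with $D_c$ of $u_v$ together with its bubbles. Let $\Sigma_v$ be the sum of the weights of those inputs of $u_v$ whose chords lie in $D$, minus the weight of the output if its chord lies in $D$. If $u_v$ is not contained in $D$, Lemma \ref{th:local} gives
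\[
n_v\geq m_{\ch,v}+\Sigma_v+\#\{\text{inputs of $u_v$ in }D\}.
\]
If it is contained in $D$, then $\Sigma_v=-m_v$ by \eqref{eq:weights}, and Lemma \ref{th:positive} gives $n_v\geq0\geq m_{\ch,v}+\Sigma_v$. The $\Sigma_v$ add up to zero, while the $n_v$ and the $m_{\ch,v}$ both add up to $m_\ch$. Hence a component not contained in $D$ has no inputs in $D$. Starting from the output $x_0$, which lies outside $D$, the result follows by induction along the tree.
\end{proof}

\begin{lemma}\label{th:stable}
No bubbles are attached at the boundary. A tree attached at a point other than the $z_f$ is contained in $Y$. Every sphere has at least three special points.
\end{lemma}

\begin{proof}
By \eqref{eq:local} and Lemma \ref{th:positive}, a tree attached away from the $z_f$ consists of components with $A\cdot Y=0$. Each of them is contained in $Y$ or disjoint from it, and by connectedness, the same alternative holds for the whole tree. In the second case the tree has no auxiliary points. It is then pseudo-holomorphic with zero area, which contradicts stability. Trees attached at the boundary cannot lie in $Y$, so they do not occur.

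A sphere with fewer than three special points is pseudo-holomorphic and nonconstant. It therefore belongs to a tree attached at some $z_f$, where $J=J_*$. By Proposition \ref{th:y} it meets $Y$ in at least three points. Intersections with $Y$ persist under small perturbations, so each of these is a special point. This is a contradiction.
\end{proof}

\subsection{Transversality}
From now on, consider a single principal component with its trees. Call a component active if it is not contained in $Y$. The active components meet along, or contain, junctions of three kinds:
\begin{itemize}
\item[(i)] a connected component of the preimage of $Y$, which is a point or a tree of constant spheres;
\item[(ii)] a node which is not mapped to $Y$;
\item[(iii)] any other point at which an active component, not contained in $D$, meets $D$.
\end{itemize}
Let $a\geq1$ be the number of active branches at a junction, and $b$ the number of auxiliary points on it. In case (i), the intersection multiplicities of the branches with $Y$ add up to $b$, by the same argument as for \eqref{eq:local}. In particular, $b\geq a$.

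We divide such configurations into countably many strata. A stratum records the tree, the homotopy classes, the distribution of the auxiliary points, the spheres that lie in $D$ or $Y$, and the intersection multiplicities of the branches. It also records, for each $f$, the junction that meets the principal component at $z_f$; there is one by \eqref{eq:local}. The moduli of the constant spheres are included among the parameters.

\begin{lemma}\label{th:transverse}
For generic data, all strata are cut out transversally. Here, an active sphere contained in $D$ is considered as a map to $D$, and the branches at a junction are matched inside the smallest of $M,D,Y,D\cap Y$ that contains their common value.
\end{lemma}

\begin{proof}
We first show that on each active component, the data can be varied so as to perturb the equation arbitrarily on some open set, without affecting the other components. Note that functions in $\scrH$ realize every tangent vector to $M$ at a point outside $D\cup Y$, and every tangent vector to $D$ at a point of $D\setminus Y$.

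On a stable principal component, vary $K^0$ near an interior point. On a Floer strip, vary $J_t$ near a regular point far out on an end, as in \cite{FHS} and \cite[Lemma 5.5]{S6}. For an active sphere, let $z$ be the attaching point of its tree, and $I$ the set of auxiliary points on that tree. By Lemma \ref{th:stable}, the limit of $\pi_I$ identifies the tree with a fibre of $\scrC_{|I|}$, and it is constant on the rest of the configuration. Vary $\kappa_{|I|}$ near $(r,z,0)$, and near a general point of our sphere. If $h_{I'}$ is small at a point close to $z$, then $I'\subset I$. So only the term for $I$ in \eqref{eq:k} is affected, and only on that sphere.

By unique continuation for the adjoint operator, the universal linearized operator on each active component is now onto. It remains so on sections that vanish to any given order at the junctions; this is the argument of \cite[Section 6]{CM}. Hence, at each junction and for each $j\geq0$, there are infinitesimal deformations of the solution and data with leading Taylor term $z^je$, where $e$ is an arbitrary tangent vector, and which vanish to high order at the other junctions. Contact conditions with $D$ and $Y$ say that successive Taylor coefficients of the two normal components vanish. Since $D$ and $Y$ are transverse, induction on $j$ shows that these conditions are cut out transversally, and that evaluation at the junctions is a submersion onto the relevant submanifolds. So the matching conditions are transverse too.

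There remain $m_\ch$ complex equations, which say that $z_f(r)$ is the point prescribed by the stratum. These are made transverse by varying the sections $z_f$, which enter nowhere else. Now apply the Sard-Smale theorem, by induction on $d+m$, using perturbations that vanish along the faces of the popsicle spaces.
\end{proof}

\subsection{The dimension count}

\begin{lemma}\label{th:count}
Let $V$ be the expected dimension of the space \eqref{eq:moduli}, for the type and total homotopy class of a given stratum. Unless the stratum is contained in that space, its dimension is at most $V-2$.
\end{lemma}

\begin{proof}
For a junction, set $t=1$ if it maps to $Y$ and $e=1$ if it maps to $D$, and let these be zero otherwise. Let $a_D$ be the number of its branches that are contained in $D$, and $\nu$ the total intersection multiplicity with $D$ of the other branches. Let $g$ be the complex dimension of the moduli of its constant spheres.

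We count in complex dimensions. An active sphere in class $A$ contributes $n-3+c_1(A)$. If it lies in $D$, this is reduced by $1+A\cdot D$. A junction contributes $a$ for the positions of its branches, and $g$ for its moduli. It imposes $b+\nu$ contact conditions and $(a-1)(n-t-e)$ matching conditions. The Chern numbers, the principal component, and the equations for the $z_f$ together account for $V$. The number of active spheres is the sum of $a-1$ over all junctions. Hence the stratum has real dimension $V+2\Delta$, where
\[
\Delta=\sum_{\text{junctions}}(\Delta'+\Delta'')-\sum_{\substack{\text{active spheres}\\\text{in }D}}(1+A\cdot D),
\]
\[
\Delta'=a+g-b-(a-1)(3-t),\qquad\Delta''=(a-1)e-\nu.
\]
In case (i), $\Delta'=2-a-b+g$. This is zero if $a=b=1$. Otherwise, $g\leq a+b-3$, so that $\Delta'\leq-1$. In case (ii), $\Delta'=-1$. In case (iii), $\Delta'+\Delta''=1-\nu\leq0$.

Next, $\Delta''=0$ if $e=0$. If $e=1$, then $\nu\geq a-a_D$, so that $\Delta''\leq a_D-1$. The active spheres in $D$ and their adjacent junctions form a forest. Therefore the sum of $a_D-1$ over those junctions is the number of those spheres, minus the number of trees in the forest. Since $A\cdot D\geq0$, the last sum in $\Delta$ outweighs this by at least $1$, whenever the forest is nonempty.

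Altogether, $\Delta\leq0$. Equality requires that there are no active spheres in $D$ and no junctions of kind (ii); that each junction of kind (i) has $a=b=1$ and $e=0$; and that each junction of kind (iii) has $\nu=1$. Then there are no bubbles at all, and by \eqref{eq:local} the configuration satisfies \eqref{eq:moduli}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th:main}]
Regularity is part of Lemma \ref{th:transverse}. A stationary strip cannot occur in the limit: it would have to carry a tree, which lies in $Y$ by Lemma \ref{th:stable}, whereas chords avoid $Y$. If the limit has $j$ principal components, their expected dimensions add up to $V-j+1$. Each of them is nonnegative, and by Lemma \ref{th:count} is at least $2$ unless that component satisfies \eqref{eq:moduli} and has no bubbles. For $V=0$, this gives compactness. For $V=1$, the only limits outside $\scrM$ are pairs of regular isolated solutions. Their marked points are distinct, and their intersections with $D$ and $Y$ are transverse. The standard gluing theorem therefore applies, once for each way of interleaving the labels.
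\end{proof}

\section{The noncommutative pencil}\label{sec:pencil}

\subsection{Definition of the algebraic structure}
Define $\mu^{d,p,\gamma}$ by counting isolated points of $\scrM$, with signs and with the factor $1/\ell!$. By Proposition \ref{th:main}, these factors are multiplicative under breaking.

The incidence conditions carry complex orientations, so the signs come only from the chords and the popsicle spaces. We orient $\scrR^{d+1,p}$ by listing the moduli of the disc first, followed by the positions of the sprinkles in the order of their labels. By \cite[Lemma 4.1]{S6}, the boundary and product orientations of a face differ by the usual sign for discs, times the Koszul sign for rearranging the sprinkle directions. Pairing the $f$-th sprinkle direction with the odd variable $\tau_f$ removes the second sign. The usual passage to reduced degrees \cite[Section 12g]{Sbook} removes the first. The boundary of the one-dimensional moduli spaces then yields \eqref{eq:master}.

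Apply Lemma \ref{th:leibniz} to
\[
E=\Lambda[q]\otimes\bQ[v_\ch,v_\va],\qquad|q|=-1,\qquad\partial_\ch=v_\ch\partial_q,\quad\partial_\va=v_\va\partial_q.
\]
Each sprinkle raises $w$ by one and removes one $q$. Hence the subspace
\begin{equation}\label{eq:pencil}
\scrP=(R_0\oplus qR_{-1})[v_\ch,v_\va]
\end{equation}
is closed under the operations. Give $q$ and both variables weight $-1$. Each removed $q$ is replaced by one of the variables, so the operations preserve weight. In the graded case, set $|v_\ch|=2N-2$ and $|v_\va|=0$. By \eqref{eq:dimension}, $\mu^d$ then has degree $2-d$.

The operations without sprinkles make $R$ itself into an $A_\infty$-category, with an additional grading by $w$. For these, $\kappa_j=0$, so the factor $1/\ell!$ just cancels the choice of labels. They are ordinary counts of polygons in $M\setminus D$. The ambient space $\scrA=R_0$ is the Fukaya category of the fibration. It is defined by the same kind of count as in \cite[Section 7e]{S6}, with a slope in $(0,1)$ playing the role of the positive perturbation there. The dual bundle is $\scrQ=R_{-1}$.

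The proof of Lemma \ref{th:chords} applies to any family of discs with one output satisfying \eqref{eq:weights}, including discs with no inputs, and strips interpolating between Floer data of equal weight. Hence the standard arguments show that $H(R)$ is a unital category, and that up to canonical isomorphism it is independent of the data, including the slopes. A cocycle representing a unit of $\scrA$ acts on the morphism spaces of $\scrP$ by a homotopy equivalence, as one sees by filtering by the power of $q$. This action is idempotent up to homotopy, and so is homotopic to the identity. Thus $\scrP$ is cohomologically unital, which completes Construction \ref{th:1}.

\subsection{Invertibility}

\begin{lemma}\label{th:invertible}
For all $w,w'\in\bZ$, the operations of $R$ induce a quasi-isomorphism $R_w\otimes_{\scrA}R_{w'}\to R_{w+w'}$. In particular, $\scrQ$ is invertible, with inverse $R_1$.
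\end{lemma}

\begin{proof}
Let $G$ be $-\pi\chi|y|^2$, cut off radially so as to be supported in $\{|y|<|c_0|/4\}$. It lies in $\scrH$, vanishes on $U$, and is split of slope $1$. Let $(\phi^t)$ be its flow. The time-one map $\phi$ preserves the class \eqref{eq:lagrangian}.

Given a disc without sprinkles, take a function $\vartheta$ on it which is an integer $n_i$ along the $i$-th boundary component, and linear in $t$ on the ends. The substitution $u\mapsto\phi^{\vartheta}(u)$ preserves our class of equations. It replaces $L_i$ by $\phi^{n_i}(L_i)$, and shifts the slopes by the differences of the $n_i$. We obtain isomorphisms
\[
\HF^*(L_0,L_1;w)\cong\HF^*(\phi^{n_0}(L_0),\phi^{n_1}(L_1);w+n_1-n_0),
\]
compatible with products. Applying them to the unit of $L$ gives mutually inverse morphisms in $H(R)$ between $L'=\phi^{-w}(L)$ and $L$, where the one from $L'$ to $L$ has weight $w$. Let $x$ be a cocycle representing that morphism.

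Composition with $x$ is a quasi-isomorphism of $\scrA$-modules $\scrA(\cdot,L')\to R_w(\cdot,L)$. It therefore identifies $(R_w\otimes_{\scrA}R_{w'})(L_0,L)$ with $R_{w'}(L_0,L')$ up to quasi-isomorphism. By the $A_\infty$-relations, the map in the statement then becomes $\mu^2(x,\cdot)$ up to homotopy, and this is a quasi-isomorphism.
\end{proof}

\section{Duality}\label{sec:duality}

\subsection{Cyclic popsicles}
We need a version of the previous moduli spaces with no output.
\begin{equation}
\mybox{A cyclic popsicle is a disc with inputs $\zeta_0,\dots,\zeta_d$ ($d\geq0$), an interior point $o$, and flavoured sprinkles $\sigma_f$ on the geodesic rays from $o$ to $\zeta_{p(f)}$. We also allow $p(f)=\ast$, which means that $\sigma_f$ is fixed at $o$. The weights must satisfy $w_0+\cdots+w_d+m=-1$.}
\end{equation}
We compactify by letting ordinary popsicles break off. A sprinkle can be recorded by the horocycle through it centred at $\zeta_{p(f)}$, which refers neither to an output nor to $o$. In those terms, the gluing charts are the same as for ordinary popsicles, with one additional inequality for each sprinkle on the component containing $o$. The compactification is therefore a manifold with corners. It has two kinds of codimension one faces. In the first, an ordinary popsicle breaks off, taking cyclically consecutive inputs with it. In the second, a sprinkle $\sigma_f$ reaches $o$. That face is a copy of the space with $p(f)=\ast$.

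Choose data \eqref{eq:data1}--\eqref{eq:data3} consistently with both kinds of faces. On a face of the second kind, they then do not depend on the original value of $p(f)$.

Proposition \ref{th:main} holds for these spaces, with the additional boundary points coming from faces of the second kind. Only Lemma \ref{th:chords} needs another look, where the component containing $o$ now takes the place of the root. If that component is contained in $D$, then $\Sigma_v=-m_v-1$. Hence $n_v\geq0\geq m_{\ch,v}+\Sigma_v+1$. The extra $1$ gives a contradiction upon summation, and the rest of the proof is unchanged.

\subsection{The trace}
For types where $p$ does not take the value $\ast$, counting isolated solutions with the factor $1/\ell!$ gives functionals $t^{d,p,\gamma}$ on cyclically composable elements of $R^{\otimes d+1}$. We orient these spaces as in Section \ref{sec:pencil}, starting from the signs for the trace without sprinkles \cite[Section 12j]{Sbook}. Define
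\[
\mathit{tr}=\sum_{d,m,p,\gamma}\frac1{m!}\Big(\partial_q\circ\mathrm{mult}\circ\partial_{\gamma(1)}^{(p(1))}\cdots\partial_{\gamma(m)}^{(p(m))}\Big)\otimes t^{d,p,\gamma}.
\]
On Hochschild chains of $\scrP$, the condition on the weights says exactly that one factor $q$ survives the $m$ derivations. Thus $\mathit{tr}$ is a linear functional with values in $\bQ[v_\ch,v_\va]$.

It is a cocycle. Indeed, as in Lemma \ref{th:leibniz}, the faces of the first kind and the breaking of strips add up to the composition of $\mathit{tr}$ with the Hochschild differential. For faces of the second kind, fix all combinatorial data except $p(f)$. The counts on those faces agree, and their orientations do not depend on $p(f)$. Summing over $p(f)$ therefore produces the operator
\[
\partial_q\circ\mathrm{mult}\circ\sum_j\partial^{(j)}_{\gamma(f)}=\partial_q\circ\partial_{\gamma(f)}\circ\mathrm{mult}=0.
\]

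\begin{proof}[Proof of Theorem \ref{th:2}]
Invertibility of $\scrQ$ is Lemma \ref{th:invertible}. The term of $\mathit{tr}$ with $d=m=0$, composed with the product of $R$, gives pairings
\begin{equation}\label{eq:pairing}
\HF^*(L_1,L_0;-1-w)\otimes\HF^{n-*}(L_0,L_1;w)\longrightarrow\bQ.
\end{equation}
By gluing, these count solutions on a strip with two inputs. Reversing time in a Floer datum of weight $w$ and slope $\alpha$ gives one of slope $-\alpha$, hence of weight $-1-w$. With this choice of data we can use the translation-invariant equation on the strip, whose only isolated solutions are stationary. So \eqref{eq:pairing} is nondegenerate.

The part of $\mathit{tr}$ with $m=0$ restricts to a cocycle on the Hochschild chains of $\scrA$ with coefficients in $\scrQ$. By \eqref{eq:pairing}, it gives $\scrQ\simeq\scrA^\vee[-n]$.

Now specialize $\mathit{tr}$ to a fibre $R_0\oplus qR_{-1}$. The pairing $\mathit{tr}(\mu^2(\cdot,\cdot))$ vanishes on $R_0\otimes R_0$, and between $R_0$ and $qR_{-1}$ it is \eqref{eq:pairing}. By the five lemma, it is nondegenerate on cohomology. Hence the fibre is weakly Calabi-Yau, of dimension $n+|q|$.

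It remains to check the degrees in the graded case. Isolated cyclic popsicle maps have $\sum_i|x_i|=n+d+m+(2N-2)m_\ch$. The fibre at $\infty$ has $m_\ch=0$, and is graded by $|q|=-1$. The fibre at $0$ has $m_\ch=m$, and is graded by $|q|=1-2N$. In both cases $\mathit{tr}$ is homogeneous, supported on Hochschild chains of degree $n+|q|$.
\end{proof}

\section{The base locus}\label{sec:base}

\subsection{A Koszul complex}
Apply Lemma \ref{th:leibniz} to $E=\Lambda[q_\ch,q_\va]$, with $\partial_\ch$ and $\partial_\va$ the two partial derivatives. We get a $\bZ/2$-graded $A_\infty$-structure on
\[
\scrB=R_0\oplus q_\ch R_{-1}\oplus q_\va R_{-1}\oplus q_\ch q_\va R_{-2}.
\]
This contains each fibre $\scrF_\lambda$, as the subcategory $R_0\oplus(\lambda_1q_\ch+\lambda_2q_\va)R_{-1}$. For linearly independent $\lambda,\lambda'$, the operations of $\scrB$ give a bimodule map
\[
\scrF_\lambda\otimes_{\scrA}\scrF_{\lambda'}\longrightarrow\scrB.
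\]
Filter both sides by degree in the $q$ variables. On the associated graded spaces, we get the maps from Lemma \ref{th:invertible}, so our map is a quasi-isomorphism. Theorem \ref{th:3} is therefore a consequence of the following.

\begin{prop}\label{th:acyclic}
There are generic consistent data for which every complex $\scrB(L_0,L_1)$ is acyclic.
\end{prop}

The complex $\scrB(L_0,L_1)$ involves only strips with at most two sprinkles, for that one pair of objects. These come first in the inductive choice of data, and can be chosen independently for different pairs. So we fix $(L_0,L_1)$, construct model data, and perturb them at the end.

\subsection{The model data}
Take a Floer datum $(H_t,J_t)$ of weight $0$ and slope $\frac14$. For all the other types involved, set $\kappa_j=0$ and
\begin{equation}\label{eq:model}
K^0=H_t\,dt+\chi\,\delta^2K^{\mathit{loc}}(z,|y|/\delta),
\end{equation}
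with $\delta$ small. Here $K^{\mathit{loc}}$ is a one-form on the strip, with values in radial functions that are supported in the unit disc and are affine in $|y|^2$ near the origin. Both $K^{\mathit{loc}}$ and the almost complex structures are independent of $\delta$. We take the latter to be $J_t$ when $m_\ch=0$.

Near $F$, the equation for $v=y/\delta$ decouples, and reads
\begin{equation}\label{eq:radial}
\bar\partial v=2\pi i\,v\,\psi(z,|v|)^{0,1}.
\end{equation}
The real one-form $\psi(z,\rho)$ equals $-dt/4$ for $\rho\geq1$, is independent of $\rho$ near $\rho=0$, and pulls back to zero on the boundary of the strip. Any such $\psi$ comes from some $K^{\mathit{loc}}$.

For the Floer data of weights $w=-1,-2$, take $\psi=\psi_w(\rho)\,dt$. Here $\psi_w$ decreases from $-w-\frac14$ to $-\frac14$, with negative derivative where it takes integer values. For small $\delta$, the chords outside $D$ are then of two kinds. The interior chords are those of $H_t$, and are the same for all three weights. The exterior chords are pairs $(e_j,x)$, where $x$ is a chord of $H_t$ in $D$, and
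\[
e_j(t)=\delta\rho_{w,j}\,e^{2\pi ijt},\qquad\psi_w(\rho_{w,j})=j,\qquad0\leq j\leq-w-1.
\]
There are no exterior chords of weight $0$.

Consider the two types with one sprinkle, input of weight $-2$, and output of weight $-1$. For each, we choose a map $v_0$ from the strip to the open unit disc, and then choose $\psi$ so that it is a solution.
\begin{equation}\label{eq:v0}
\mybox{In the vanilla case, $v_0$ has no zeros, and agrees with the respective $e_0/\delta$ on both ends. In the chocolate case, $v_0$ has one simple zero, at $z_f$, and is holomorphic near that point. It agrees with $e_1/\delta$ on the input end, and with $e_0/\delta$ on the output end. In both cases, $v_0$ is positive and $\partial_t|v_0|=0$ along the boundary.}
\end{equation}
The equation $\bar\partial v_0=2\pi i\,v_0\,\psi_0^{0,1}$ defines a real one-form $\psi_0$. It vanishes near the zero of $v_0$, pulls back to zero on the boundary, and equals $j\,dt$ on the ends. We can therefore choose $\psi$, agreeing with the Floer data on the ends, so that $\psi(z,|v_0(z)|)=\psi_0(z)$. For the remaining types, any consistent choice will do.

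\begin{lemma}\label{th:unique}
In both cases, $v_0$ is the only solution of \eqref{eq:radial} with the given limits and zeros, and with positive boundary values. It is regular for the problem with those constraints.
\end{lemma}

\begin{proof}
Let $v$ be such a solution. Near the zero, $v/v_0$ is holomorphic and nonvanishing. Hence $f=\log(v/v_0)$ is smooth, and we can take it to be real on the boundary and to decay at both ends. It satisfies a linear equation
\[
\bar\partial f=2\pi i\,\mathrm{Re}(f)\,\varpi^{0,1}.
\]
Here $\varpi$ is a bounded real one-form. On each end it converges to $\rho_{w,j}\psi_w'(\rho_{w,j})\,dt$, which we write as $-\sigma\,dt$ with $\sigma>0$.

The limiting equation has the solution $e^{2\pi\sigma s}$, with winding number $0$ in $t$-direction. Its other modes have exponents $\varepsilon$ with $\varepsilon(\varepsilon-2\pi\sigma)=\pi^2l^2$, for integers $l\geq1$. The positive root has winding number $l/2$, and the negative one has winding number $-l/2$. If $f\neq0$, its winding number is therefore at least $0$ for $s\ll0$, and at most $-1/2$ for $s\gg0$. But the second winding number minus the first counts the zeros of $f$, with those on the boundary counted half. That count is nonnegative by the similarity principle. So $f=0$.

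In the variable $f$, the linearization at $v_0$ has the same form. It has index zero, since the two ends have the same asymptotic type, and it is injective by the same argument. Hence it is onto.
\end{proof}

\subsection{The low energy argument}

\begin{proof}[Proof of Proposition \ref{th:acyclic}]
The actions of all chords converge as $\delta\to0$. Define the level of a generator $q_\ch^iq_\va^{i'}x$ to be $\lim_{\delta \to 0} A(x)-i$. By \eqref{eq:energy}, the topological energy of a solution contributing to the differential converges to the level of its output minus that of its input. The curvature of \eqref{eq:model} is supported on a region of bounded area, and tends to zero with $\delta$. Hence, for small $\delta$, no solution decreases the level. Moreover, the geometric energy of level-preserving solutions tends to zero.

The vector fields of \eqref{eq:model} are bounded in $C^1$, and converge uniformly to that of $H_t\,dt$. So any sequence of level-preserving solutions with $\delta\to0$, translated arbitrarily, has a subsequence converging locally to a stationary solution for $H_t$. The chords of $H_t$ are isolated, including those in $D$. By connectedness of the strip, a level-preserving solution therefore stays close to a single such chord $x$, once $\delta$ is small.

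If $x$ is an interior chord, the solution misses $D$, so that $m_\ch=0$. It solves Floer's equation for $H_t$ with zero energy, hence is stationary. With one vanilla sprinkle, the stationary solution is regular and isolated.

If $x$ lies in $D$, the equation splits. The $F$-component has zero energy, hence is stationary. The other component solves \eqref{eq:radial}. If its input is $e_j$ and its output is $e_{j'}$, counting zeros gives $j-j'=m_\ch$. For $m=0$ the two limits are then the same, and the solution is stationary. For $m>0$, the output must have weight $-1$ and the input weight $-2$. So $m=1$, and we are in one of the two cases of Lemma \ref{th:unique}. The solutions from that lemma do preserve the level, since their energy is $O(\delta^2)$.

Now fix a small $\delta$, and perturb the data slightly so that they are generic, keeping the Hamiltonians of the Floer data fixed. The energy inequality persists, so the level defines a finite filtration of $\scrB(L_0,L_1)$. As the perturbation tends to zero, level-preserving solutions converge to configurations for the model data, whose chords lie outside $D$ by Lemma \ref{th:chords}. Each principal component must preserve the level. There are no nonconstant bubbles, since those have area at least $1$. By the preceding discussion, the limit is one of the regular solutions just found, and these avoid $Y$. By the implicit function theorem, each of them persists uniquely.

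The differential on the associated graded complex is therefore given by
\[
q_\va x\mapsto\pm x,\qquad q_\ch q_\va x\mapsto\pm q_\ch x
\]
for interior chords $x$, and by
\[
q_\ch q_\va(e_0,x)\mapsto\pm q_\ch(e_0,x),\qquad q_\ch q_\va(e_1,x)\mapsto\pm q_\va(e_0,x)
\]
for chords $x$ in $D$. Every generator occurs exactly once in this list. Hence the associated graded complex is acyclic, and so is $\scrB(L_0,L_1)$.
\end{proof}

\end{document}
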